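\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}

\title{A note on three-colour hypergraph Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that
\[r_3(l,l,l) \geq 2^{l^{c \log l}}.\]
This bound is due to Conlon, Fox and Sudakov and contains Conlon's earlier bound
\[r_3(l,l,l) \geq 2^{l^{c \log \log l}}.\]
Both were proved by analysing the sequences that arise in the stepping-up construction. Our proof needs no such analysis and no induction.
\end{abstract}

\section{Introduction}

Write $r_3(l,l,l)$ for the least $N$ such that every $3$-colouring of the triples of an $N$-element set has a monochromatic clique of size $l$, that is, $l$ points all of whose triples receive the same colour. The numbers for other uniformities and other numbers of colours are defined likewise, and all are finite by Ramsey's theorem \cite{R30}. Our logarithms are to base $2$.

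For any fixed number of colours, Erd\H{o}s and Rado \cite{ER52} gave an upper bound in the $3$-uniform case which is doubly exponential in $l$. With four colours, the stepping-up construction of Erd\H{o}s and Hajnal (see \cite{GRS}) gives a lower bound of the same type. With two colours, it is a well-known problem of Erd\H{o}s, Hajnal and Rado \cite{EHR65} to decide whether the lower bound $2^{cl^2}$ can be raised to a double exponential.

With three colours, Erd\H{o}s and Hajnal obtained the lower bound $2^{c l^2 \log^2 l}$ (see \cite{CG98}). The first superpolynomial exponent was found by Conlon \cite{C07}, who proved that
\begin{equation}\label{conlon}
r_3(l,l,l) \geq 2^{l^{c \log \log l}}.
\end{equation}
Conlon, Fox and Sudakov \cite[Section 4]{CFS10} then simplified his argument and replaced $\log \log l$ by $\log l$. Theirs is the simplest earlier proof of (\ref{conlon}) that we know. We give a simpler one, which also recovers their stronger bound, up to the value of the constant.

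\begin{theorem}\label{main}
For every $l \geq 3$,
\[r_3(l,l,l) \geq 2^{l^{(\log l)/36}}.\]
In particular, $(\ref{conlon})$ holds with $c = 1/36$.
\end{theorem}

The proofs in \cite{C07} and \cite{CFS10} order the cube $\{0,1\}^n$ lexicographically, label each pair by the highest coordinate where its members differ, and colour triples by means of a graph $G$ on the labels. They first establish how these labels behave along an increasing sequence of points. For two of the colours, they deduce that the consecutive labels in a clique are monotone and span a clique of $G$. For the third, they split the sequence repeatedly at its unique largest label. In \cite{C07} this leads to a family of graphs which must be counted and avoided, while in \cite{CFS10} it builds an independent set of $G$ one vertex at a time.

Our observation is that, once the colouring is suitably phrased, none of this structure is needed. The order may be arbitrary, and a pair may be labelled by \emph{any} coordinate where its members differ. We colour a triple by comparing the two labels at its first point and the two labels at its last point. The first two colours then have no large cliques straight from the definition. In a clique of the third colour, each point meets only a few labels, and so the points lie in large disjoint subcubes. There cannot be many of these.

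The ingredients have been used before. The cube and the graph on its coordinates come from Erd\H{o}s and Hajnal, and the lexicographic order with the highest differing coordinate turns our colouring into exactly that of \cite{C07, CFS10}. Comparing the two labels at the first point, with random labels, is the rule used for off-diagonal numbers in \cite[Section 3]{CFS10}. The count of subcubes is the argument behind the lemma of Hansel \cite{H64} and of Katona and Szemer\'edi \cite{KS67} on covering a complete graph by bipartite graphs. The graph $G$ is found, as in \cite{C07, CFS10}, by the method of Erd\H{o}s \cite{E47}. What we add is the use of the rule at both ends of a triple, which allows this count to replace the stepping-up analysis.

As in \cite{C07}, one may pass to higher uniformities with the following lemma of Erd\H{o}s and Hajnal (see \cite{GRS} or \cite[Theorem 1]{CFS13}). It plays no part in the proof of Theorem \ref{main}.

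\begin{theorem}
Let $k \geq 3$ and $l' = 2l+k-4$. If $r_k(l,l,l) > N$, then $r_{k+1}(l',l',l') > 2^N$.
\end{theorem}

Each application adds an exponential and increases the clique size by at most a constant factor, so $k-3$ applications give the following known consequence.

\begin{theorem}
For each $k \geq 3$ there is $c > 0$ such that, for all large $l$,
\[r_k(l,l,l) \geq 2^{\cdot^{\cdot^{\cdot^{2^{l^{c \log l}}}}}},\]
with $k-2$ twos in the tower.
\end{theorem}

\section{Proof of Theorem 1}

For $l < 16$ the claimed bound is less than $3$, so assume that $l \geq 16$. Put
\[s = \left\lfloor \tfrac{1}{2} \log l \right\rfloor \geq 2, \qquad n = 2^{\binom{s}{2}},\]
so that $4^s \leq l$. Let $G$ be a graph on $\{1, \dots, n\}$ with no clique of size $l-1$ and no independent set of size $s$. We check at the end that such a graph exists.

Order $\{0,1\}^n$ in any way. For each pair of distinct points $x, y$, choose a coordinate $\delta(x,y) = \delta(y,x)$ in which they differ. Give the triple $x < y < z$ the colour
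\begin{center}
\begin{tabular}{ll}
red, & if $\delta(x,y)$ and $\delta(x,z)$ are adjacent in $G$;\\
blue, & if it is not red and $\delta(x,z)$ and $\delta(y,z)$ are adjacent in $G$;\\
green, & otherwise.
\end{tabular}
\end{center}
Adjacent vertices are, in particular, distinct.

If $x_1 < \dots < x_l$ were a red clique, the $l-1$ labels $\delta(x_1,x_i)$ with $i > 1$ would be pairwise adjacent. If it were a blue clique, the same would be true of the $l-1$ labels $\delta(x_i,x_l)$ with $i < l$. Both are impossible by the choice of $G$.

Now let $S$ be a green clique. For each $x \in S$, the two sets
\[\{\delta(x,y) : y \in S,\ y > x\} \qquad \mbox{and} \qquad \{\delta(x,y) : y \in S,\ y < x\}\]
are independent in $G$, since an edge inside either would make a triple of $S$ red or blue. Their union $D(x)$ therefore has fewer than $2s$ elements. Hence the subcube
\[Q(x) = \{w \in \{0,1\}^n : w \mbox{ agrees with } x \mbox{ on } D(x)\}\]
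has more than $2^n/4^s$ points. These subcubes are pairwise disjoint, because distinct $x, y \in S$ disagree in the coordinate $\delta(x,y)$, which lies in both $D(x)$ and $D(y)$. Thus $|S| < 4^s \leq l$.

It remains to find $G$. Make each pair a non-edge with probability $p = 2^{-s}$, independently. The expected number of independent sets of size $s$ is
\[\binom{n}{s} p^{\binom{s}{2}} \leq \frac{n^s \, 2^{-s\binom{s}{2}}}{s!} = \frac{1}{s!}.\]
With $m = l-1$, we have $p(m-1)/2 \geq 2^{s-1} - 1 \geq \binom{s}{2} = \log n$, so the expected number of cliques of size $m$ is
\[\binom{n}{m} (1-p)^{\binom{m}{2}} \leq \frac{\left(n e^{-p(m-1)/2}\right)^m}{m!} \leq \frac{1}{m!}.\]
The two expectations sum to less than $1$, and so a suitable $G$ exists.

We have shown that $r_3(l,l,l) > 2^n$. Since $\log l < 2s+2 \leq 3s$, we have $\log n = \binom{s}{2} \geq s^2/4 \geq (\log l)^2/36$. That is, $n \geq l^{(\log l)/36}$, which completes the proof. \hfill $\Box$

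\end{document}
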